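\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\arsinh}{arsinh}

\title[The inner coefficient of a cylinder]{Isoperimetric estimates and the inner coefficient of quasiconformality of a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem, going back to Gehring and V\"ais\"al\"a, of finding the least inner dilatation of a quasiconformal map of an infinite circular cylinder in $\R^3$ onto a ball. Their bounds are $2^{1/3}=1.259\ldots$ and $2^{1/2}=1.414\ldots$. We show that the constant lies between $1.35$ and the positive root $K_*=1.3553\ldots$ of $K^3+3K^2=8$. The lower bound holds for the cylinder over any smooth Jordan domain.

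We also prove that $K_*$ is the exact minimum among maps which take the cross-sections of the circular cylinder onto coaxial surfaces of revolution. Whether it is the minimum among all maps remains open.
\end{abstract}

\maketitle

\section{Introduction}

By Liouville's theorem, very few domains in space are conformally equivalent to a ball. In 1965 Gehring and V\"ais\"al\"a~\cite{gv} asked how small the dilatation of a quasiconformal map of a given domain onto a ball can be. The purpose of this paper is to answer their question for the inner dilatation of a circular cylinder, up to a relative error of less than $0.4\%$.

Let us recall the definitions. For a sense-preserving quasiconformal map $f$ between domains in $\R^3$, the outer and the inner dilatation are
\[
 K_O(f)=\esssup\frac{\|Df\|^3}{\det Df},\qquad K_I(f)=K_O(f^{-1}),
\]
where $\|\cdot\|$ is the operator norm. The \emph{outer} and \emph{inner coefficients of quasiconformality} $K_O(\Omega)$ and $K_I(\Omega)$ of a domain $\Omega$ are the infima of these numbers over all quasiconformal maps of $\Omega$ onto a ball or, equivalently, onto the half-space $\Hs=\{x_3>0\}$. The dilatations used in~\cite{gv} are the square roots of ours, and we quote the results of that paper in the present normalization.

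Gehring and V\"ais\"al\"a computed the inner coefficient of a convex wedge and the outer coefficients of a convex circular cone and of the cylinder $Z=\D\times\R$, where $\D$ is the unit disc. For the cylinder they found
\[
 K_O(Z)=\frac12\int_0^{\pi/2}(\sin t)^{-1/2}\ud t=1.31102\ldots.
\]
Hag and Vamanamurthy~\cite{hv} extended the results on cones and cylinders to higher dimensions, and V\"ais\"al\"a~\cite{va-cyl} proved that the disc minimizes $K_O(G\times\R)$ among bounded plane domains $G$. For the inner coefficient of the cylinder,~\cite[Section 8]{gv} gives only the estimates
\begin{equation}\label{e:gv}
 1.259\ldots=2^{1/3}\le K_I(Z)\le 2^{1/2}=1.414\ldots,
\end{equation}
and we know of no published improvement of either one.

Throughout, $K_*=1.35530\ldots$ denotes the positive root of
\begin{equation}\label{e:cubic}
 K^3+3K^2=8 .
\end{equation}
Our main result is the following.

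\begin{theorem}[The inner coefficient of a cylinder]\label{thm-main1}
It holds that
\[
 1.35\le K_I(Z)\le K_*<1.3554 .
\]
Moreover, $K_I(G\times\R)\ge 1.35$ for every bounded Jordan domain $G\subset\R^2$ with smooth boundary.
\end{theorem}

Thus neither bound in~\eqref{e:gv} is sharp. It also follows that $K_I(Z)>K_O(Z)$, which~\eqref{e:gv} does not decide.

The second result solves the extremal problem exactly in a class which contains all axially symmetric maps, as well as all maps taking the cross-sections onto concentric hemispheres. No condition is imposed on the behaviour of the map within a cross-section.

\begin{theorem}[The sharp constant for sections of revolution]\label{thm-main2}
Let $f:Z\to\Hs$ be a quasiconformal homeomorphism such that each of the surfaces $f(\D\times\{\zeta\})$, $\zeta\in\R$, is invariant under rotations about the $x_3$-axis. Then $K_I(f)\ge K_*$, and equality is attained.
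\end{theorem}

\begin{rem}
It is natural to expect that $K_I(Z)=K_*$. We do not prove this. For general maps our argument has an explicit error term, see~\eqref{e:error}, which accounts for the gap in Theorem~\ref{thm-main1}.
\end{rem}

Both theorems are proven in {\bf Section 2}. As in~\cite{gv}, the boundary correspondence bounds from below the speed at which the inverse map runs along the cylinder, and this speed is compared with the volume. By itself the comparison gives $2^{1/3}$. We add two ingredients. The first is the isoperimetric inequality for the horizontal projections of the images of the parallels of a hemisphere. The second is an inequality for $3\times3$ matrices, which limits how fast the areas enclosed by these projections can grow. The method of combining integrals which do not depend on the map is in the spirit of the free Lagrangians of Iwaniec and Onninen~\cite{io}.

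{\bf Section 3} contains the proof of an auxiliary result on the behaviour of the maps at the boundary and at the ends of the cylinder. A few elementary integrals are evaluated in closed form in {\bf Appendix A}.

\section{Estimates for the inner coefficient}\label{sec2}

Let $S_+$ be the open upper unit hemisphere, with pole $N$, polar angle $\theta\in[0,\pi/2)$ and longitude $\phi$. We give $\Sigma=S_+\times\R$ the product metric $\mathrm d\theta^2+\sin^2\theta\,\mathrm d\phi^2+\mathrm dt^2$. The map $E(\omega,t)=e^t\omega$ is conformal from $\Sigma$ onto $\Hs$.

To a quasiconformal homeomorphism $f:G\times\R\to\Hs$ we associate
\[
 g=f^{-1}\circ E=(h,z):\Sigma\to G\times\R .
\]
We write $Dg$ as a matrix in the orthonormal frame $(\partial_\theta,\partial_\phi/\sin\theta,\partial_t)$ and set
\[
 \lambda=\|Dg\|,\qquad J=\det Dg,\qquad M=\frac{\det(h_\theta,h_\phi)}{\sin\theta}.
\]
Then $M$ is the upper left $2\times2$ minor of $Dg$, and $z_t$ is its lower right entry. The condition $K_I(f)\le K$ means that
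\begin{equation}\label{e:dist}
 \lambda^3\le KJ\quad\hbox{a.e. in }\Sigma .
\end{equation}
The next proposition collects the facts about $g$ which we take from the general theory. Its proof is postponed to Section~\ref{sec3}.

\begin{prop}\label{prop:normal}
Let $G$ be a bounded Jordan domain with smooth boundary and let $K_I(f)\le K$. After composing $f$ with a M\"obius transformation of $\Hs$, the map $g$ satisfies~\eqref{e:dist}, extends to a homeomorphism $\overline{S_+}\times\R\to\overline G\times\R$, and has the following properties.
\begin{itemize}
\item[(i)] We have $z\to\pm\infty$ as $t\to\pm\infty$. There is a constant $C$ which bounds the oscillation of $z$ on each level set of $t$, and the oscillation of $t$ on each level set of $z$.
\item[(ii)] For every $t$, the map $h(\cdot,t):\partial S_+\to\partial G$ has degree one.
\item[(iii)] The function $H(T)=z(N,T)-z(N,0)$ satisfies
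\[
 \liminf_{T\to\infty}\frac{H(T)}{T}\ge\frac1K\sqrt{\frac{|G|}{\pi}} .
\]
\end{itemize}
\end{prop}

We need two algebraic lemmas. In both of them $A=(A_{ij})$ is a real $3\times 3$ matrix, $\lambda=\|A\|$ and $M=A_{11}A_{22}-A_{12}A_{21}$.

\begin{lem}\label{lem:matrix}
It holds that $\lambda M+\lambda^2A_{33}\le\lambda^3+\det A$.
\end{lem}

\begin{proof}
By homogeneity, it suffices to show that $\Phi(A):=1+\det A-M-A_{33}\ge0$ when $\|A\|\le1$. Write $A=U\operatorname{diag}(s_1,s_2,s_3)V$ with $U,V$ orthogonal and $s_i\in[-1,1]$. Minors are affine along rank-one lines, so $\Phi$ is affine in each $s_i$. Hence we may assume that $s_i=\pm1$, that is, that $A$ is orthogonal. Then $M=A_{33}\det A$, and so $\Phi(A)=(1+\det A)(1-A_{33})\ge0$.
\end{proof}

\begin{lem}\label{lem:pointwise}
Let $K=1.35$, $1\le\tau\le K$, $0\le b\le 3/4$, and
\begin{equation}\label{e:a}
 a=\frac{3\tau}{2K}-\frac{3(K+1)}{4K}\,b .
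\end{equation}
If $\lambda^3\le K\det A$, then
\begin{equation}\label{e:pointwise}
 \det A\ge\frac{\tau^3}{K}+a(\lambda^2-\tau^2)+b\Big(M-\frac{\tau^3}{K}\Big)+b\tau(A_{33}-1)-e(\tau,b),
\end{equation}
where
\begin{equation}\label{e:error}
 e(\tau,b)=b\tau(\tau-1)\Big(1-\frac\tau K\Big)+\frac{(K-1)^2}{24K}\,b^2\tau .
\end{equation}
\end{lem}

\begin{proof}
Set
\[
 X=\det A-a\lambda^2-bM-b\tau A_{33},\qquad
 X_0=\frac{\tau^3}{K}-a\tau^2-\Big(1+\frac1K\Big)b\tau^2 .
\]
Then~\eqref{e:pointwise} is equivalent to
\begin{equation}\label{e:goal}
 K(X-X_0)\ge-\frac{(K-1)^2}{24}\,b^2\tau .
\end{equation}
By continuity we may assume that $\lambda>0$. Let $j=\det A/\lambda^3\in[1/K,1]$. The numbers $M/\lambda^2$ and $A_{33}/\lambda$ are at most $1$, and by Lemma~\ref{lem:matrix} their sum is at most $1+j$. Therefore
\begin{equation}\label{e:X}
 X\ge j\lambda^3-a\lambda^2-b\lambda\big(\max\{\lambda,\tau\}+j\min\{\lambda,\tau\}\big).
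\end{equation}
Denote by $p(\lambda)$ the right-hand side for $j=1/K$, and let $y=|\lambda-\tau|$. On either side of $\tau$ the function $p$ is a cubic polynomial. Expanding it at $\tau$ and using~\eqref{e:a}, we find that
\begin{equation}\label{e:taylor}
 K\big(p(\lambda)-X_0\big)=-\frac{K-1}{2}\,b\tau y+By^2,\qquad
 B=\begin{cases}
 \lambda+\frac\tau2+\frac{3-K}{4}\,b&\hbox{if }\lambda\ge\tau,\\[2pt]
 \lambda+\frac\tau2+\frac{3K-1}{4}\,b&\hbox{if }\lambda<\tau .
 \end{cases}
\end{equation}
Note that $(3K-1)/4>3/4$ and $(K-1)/2<3/16$.

Suppose first that $\lambda\ge b$. The coefficient of $j$ in~\eqref{e:X} is then nonnegative, so $X\ge p(\lambda)$. If $\lambda\ge\tau-\frac34b$, then $B\ge\frac32\tau$, and~\eqref{e:goal} follows by minimizing $-\frac{K-1}{2}b\tau y+\frac32\tau y^2$ in $y$. If $\lambda<\tau-\frac34b$, then $By\ge\frac38b\tau$, and the expression in~\eqref{e:taylor} is nonnegative.

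Suppose now that $\lambda<b$. Since $j\le1$, we have
\[
 KX\ge Kp(\lambda)-(K-1)\lambda^2(b-\lambda).
\]
Here $y\ge\frac14+(b-\lambda)$, whence $y^2\ge b-\lambda$, and the subtracted term is at most $\lambda y^2$. Moreover, $y\ge\tau-\frac34\ge\frac\tau4$. Consequently,
\[
 K(X-X_0)\ge y\Big((B-\lambda)y-\frac{K-1}{2}\,b\tau\Big)\ge b\tau y\Big(\frac3{16}-\frac{K-1}{2}\Big)\ge0 .\qedhere
\]
\end{proof}

We turn to the proofs of the main results.

\begin{proof}[Proof of Theorem~\ref{thm-main1}]
\emph{The upper bound.} Let $K=K_*$ and define $\theta_*\in(\pi/4,\pi/2)$ by $\cos^2(\theta_*/2)=1/K$. Then $\cos\theta_*=(2-K)/K$ and $\sin\theta_*=2\sqrt{K-1}/K$. Equation~\eqref{e:cubic} can be written as $(K+2)\sqrt{K-1}=2$, which gives
\begin{equation}\label{e:match}
 \sin\theta_*+\cos\theta_*=K_* .
\end{equation}
Set
\begin{equation}\label{e:profile}
 \rho(\theta)=\frac{2}{\sqrt K}\sin\frac\theta2\quad\hbox{for }\theta\le\theta_*,\qquad
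 \rho(\theta)=\frac{K\sin\theta}{\sin\theta+\cos\theta}\quad\hbox{for }\theta\ge\theta_* .
\end{equation}
Both formulas give $\sin\theta_*$ at $\theta_*$. (The second one, used on the whole hemisphere with $K=\sqrt2$, yields the upper bound of Gehring and V\"ais\"al\"a.) The map
\[
 g_*(\theta,\phi,t)=\big(\rho(\theta)\cos\phi,\ \rho(\theta)\sin\phi,\ t\big)
\]
is bi-Lipschitz from $\Sigma$ onto the cylinder of radius $K$, and its singular values are $\rho'$, $\tau:=\rho/\sin\theta$ and $1$. For $\theta<\theta_*$ we have $\rho'\le\tau\le1$ and $\rho'\tau=1/K$. For $\theta>\theta_*$ we have $1\le\tau\le K$ and $\rho'=\tau^2/K\le\tau$. In both cases $\lambda^3=KJ$. Hence $K_I(Z)\le K_*$.

\smallskip
\emph{The lower bound.} From now on $K=1.35$. We assume that some $f:G\times\R\to\Hs$ has $K_I(f)\le K$, take $g$ as in Proposition~\ref{prop:normal}, and derive a contradiction.

\smallskip
\emph{Step 1: averages.} Let $T$ be large and replace $g$ by $(T/H(T))\,g$, keeping the notation $h,z,\lambda,J,M$. This does not affect~\eqref{e:dist}. Let $\pi R^2$ be the area of the cross-section of the new cylinder. Below, $o(1)$ stands for quantities which tend to $0$ as $T\to\infty$, uniformly in $\theta$. By (iii),
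\begin{equation}\label{e:R}
 R\le K+o(1).
\end{equation}
For a function $F$ on $\Sigma$ we write
\[
 \av{F}(\theta)=\frac1{2\pi T}\int_0^T\!\!\int_0^{2\pi}F\ud\phi\ud t .
\]
The function $z$ is open, so its extrema over $\overline{S_+}\times[0,T]$ are attained at $t=0$ or $t=T$. By (i), the image of this set therefore lies in a piece of the cylinder of height $T(1+o(1))$. Using also the absolute continuity of $g$ on almost every line $\{\omega\}\times\R$, we obtain
\begin{equation}\label{e:averages}
 \int_0^{\pi/2}\av{J}\sin\theta\ud\theta\le\frac{R^2}{2}+o(1),\qquad
 \av{z_t}=1+o(1)\quad\hbox{for a.e. }\theta .
\end{equation}

In particular $\lambda\in L^3(S_+\times(0,T))$, so $h(\cdot,t)\in W^{1,3}(S_+)$ for a.e.\ $t\in(0,T)$. For such $t$, property (ii) and the degree formula give $\int_{S_+}M=\pi R^2$. Furthermore, for a.e.\ $\theta$ the integral of $M$ over the cap of radius $\theta$ about $N$ equals
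\[
 \frac12\int_0^{2\pi}\det(h,h_\phi)\ud\phi\le\frac12\int_0^{2\pi}|h_\phi|^2\ud\phi
 \le\frac{\sin^2\theta}{2}\int_0^{2\pi}\lambda^2\ud\phi .
\]
The first inequality is Hurwitz's form of the isoperimetric inequality. It follows by subtracting the mean of $h$ and applying Wirtinger's inequality, and it holds for closed curves which need not be simple. Thus the absolutely continuous function
$\mathcal A(\theta)=\int_0^\theta\av{M}\sin\vartheta\ud\vartheta$ satisfies
\begin{equation}\label{e:isop}
 \mathcal A(\pi/2)=\frac{R^2}{2},\qquad \mathcal A\le\frac{\sin^2\theta}{2}\,\av{\lambda^2}\quad\hbox{a.e.}
\end{equation}

\smallskip
\emph{Step 2: the weights.} Define $\theta_1\in(\pi/4,\pi/2)$ by $\sin\theta_1+\cos\theta_1=K$. On $[\theta_1,\pi/2]$ let
\[
 \tau=\frac{K}{\sin\theta+\cos\theta}\in[1,K],\qquad \mathcal A_0=\frac{\tau^2\sin^2\theta}{2}.
\]
Then $\mathcal A_0'=\tau^3\sin\theta/K$, $\mathcal A_0(\theta_1)=\frac12\sin^2\theta_1$ and $\mathcal A_0(\pi/2)=\frac12K^2$. Let $b=b(\theta)$ solve the linear equation
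\begin{equation}\label{e:b}
 b'\sin\theta=\frac{3\tau}{K}-\frac{3(K+1)}{2K}\,b,\qquad b(\theta_1)=0 .
\end{equation}
In the notation of~\eqref{e:a} it reads $b'\sin\theta=2a$. In Appendix A we check that
\begin{equation}\label{e:numbers}
 0\le b\le\frac34,\qquad
 \mathcal E:=\int_{\theta_1}^{\pi/2}e(\tau,b)\sin\theta\ud\theta<0.00453,\qquad
 \frac{1-\cos\theta_1}{K}-\frac{\sin^2\theta_1}{2}>0.00458 .
\end{equation}
The first of these implies that $Ka\ge\frac32-\frac9{16}(K+1)>0$.

\smallskip
\emph{Step 3: integration.} For $\theta<\theta_1$ we use~\eqref{e:dist}, Jensen's inequality and~\eqref{e:averages}:
\[
 \av{J}\ge\frac{\av{\lambda^3}}{K}\ge\frac{\av{z_t}^3}{K}=\frac1K+o(1).
\]
For $\theta>\theta_1$ we apply Lemma~\ref{lem:pointwise} to $Dg$ and average. By~\eqref{e:isop},
\[
 a\big(\av{\lambda^2}-\tau^2\big)\sin\theta\ge b'(\mathcal A-\mathcal A_0),\qquad
 b\Big(\av{M}-\frac{\tau^3}{K}\Big)\sin\theta=b\,(\mathcal A-\mathcal A_0)'.
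\]
Hence
\[
 \av{J}\sin\theta\ge\mathcal A_0'+\big(b\,(\mathcal A-\mathcal A_0)\big)'-e(\tau,b)\sin\theta+o(1).
\]
Integrating over both ranges and using~\eqref{e:averages}, we arrive at
\[
 \frac{R^2}{2}\ge\frac{1-\cos\theta_1}{K}+\frac{K^2-\sin^2\theta_1}{2}+b(\pi/2)\,\frac{R^2-K^2}{2}-\mathcal E+o(1).
\]
By~\eqref{e:numbers}, this gives
\[
 \big(1-b(\pi/2)\big)\frac{R^2-K^2}{2}\ge 0.00005+o(1),
\]
which contradicts~\eqref{e:R} for large $T$.
\end{proof}

In the next proof we use Ker\'ekj\'art\'o's theorem: every compact group of homeomorphisms of a closed disc is topologically conjugate to a subgroup of $O(2)$, see~\cite{ko}.

\begin{proof}[Proof of Theorem~\ref{thm-main2}]
The map obtained from $g_*$ takes the cross-sections onto concentric hemispheres, so equality is attained.

Now let $f$ be as in the statement and $K=K_I(f)$. The two ends of $Z$ correspond to boundary points of $\Hs$ fixed by the rotations, that is, to $0$ and $\infty$. The normalization in Proposition~\ref{prop:normal} therefore requires at most an inversion and a reflection, and our hypothesis says that $z$ does not depend on $\phi$. Thus $g$ takes each parallel $\{\theta=\mathrm{const}>0,\ t=\mathrm{const}\}$ onto a horizontal Jordan curve. We call such a curve \emph{outer} if $\theta_*\le\theta\le\pi/2$.

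The rotations act on each closed cross-section by conjugation with $g$. By Ker\'ekj\'art\'o's theorem, the outer curves at a given height $\zeta$ are nested. By compactness there is an innermost one. Let $D_\zeta$ be the open region it bounds, and write $|D_\zeta|=\pi r(\zeta)^2$. A sequence of outer curves whose heights tend to $\zeta$ has a subsequence converging uniformly to an outer curve at height $\zeta$. It follows that $U=\bigcup_\zeta D_\zeta\times\{\zeta\}$ is open, and so $r$ is positive and lower semicontinuous.

For large $T$ let $I=[z(N,0),z(N,T)]$ and $Q=\int_I r^{-1}\ud\zeta<\infty$. By (i),
\begin{equation}\label{e:slab}
 g\big(S_+\times(C,T-C)\big)\subset\D\times I\subset g\big(S_+\times[-C,T+C]\big).
\end{equation}
We estimate $Q$ from both sides.

For a point $y$ on an outer curve, let $\alpha(y)$ be the area of the closed region bounded by that curve. This function is upper semicontinuous. Since the curves are nested, the set $\{\alpha\le s\}$ at height $\zeta$ has area at most $s-\pi r^2$ for $\pi r^2\le s\le\pi$. Hence the integral of $(4\pi\alpha)^{-3/2}$ over the union of the outer curves at this height is at most
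\[
 \int_{\pi r^2}^{\pi}(4\pi s)^{-3/2}\ud s=\frac1{4\pi^2}\Big(\frac1r-1\Big).
\]
By the isoperimetric inequality, an outer curve has length at least $(4\pi\alpha)^{1/2}$. So, by H\"older's inequality, on almost every parallel with $\theta>\theta_*$ we have
\[
 \int_0^{2\pi}(4\pi\,\alpha\circ g)^{-3/2}\lambda^3\sin\theta\ud\phi\ge\frac{1}{4\pi^2\sin^2\theta}.
\]
We integrate over $\theta_*<\theta<\pi/2$ and $C<t<T-C$, apply~\eqref{e:dist} and~\eqref{e:slab}, and change variables. The result is
\begin{equation}\label{e:outer}
 (T-2C)\cot\theta_*\le K\big(Q-H(T)\big).
\end{equation}

Next, let $\omega\in S_+$ have polar angle less than $\theta_*$. A parallel with $\theta\ge\theta_*$ is not contractible in $(\overline{S_+}\setminus\{\omega\})\times\R$. Therefore the curve $t\mapsto g(\omega,t)$ meets $D_\zeta\times\{\zeta\}$ for every $\zeta$. Let $\varrho$ be equal to $1/r(\zeta)$ on $U\cap(\D\times I)$ and to $0$ elsewhere. By~\eqref{e:slab}, for almost every such $\omega$ we get
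\[
 \int_{-C}^{T+C}(\varrho\circ g)\,\lambda\ud t\ge\int_{-C}^{T+C}(\varrho\circ g)\,|z_t|\ud t\ge Q .
\]
Since $\int\varrho^3=\pi Q$, H\"older's inequality and~\eqref{e:dist} give
\begin{equation}\label{e:inner}
 4\pi\sin^2\frac{\theta_*}{2}\cdot\frac{Q^3}{(T+2C)^2}\le K\pi Q .
\end{equation}

Finally, we combine~\eqref{e:outer}, \eqref{e:inner} and (iii), and let $T\to\infty$. This yields
\[
 \frac{1+\cot\theta_*}{K}\le\frac{\sqrt K}{2\sin(\theta_*/2)} .
\]
By~\eqref{e:match} we conclude that
\[
 K^{3/2}\ge\frac{\sin\theta_*+\cos\theta_*}{\cos(\theta_*/2)}=K_*^{3/2}.\qedhere
\]
\end{proof}

\section{Boundary behaviour of quasiconformal maps of cylinders}\label{sec3}

In this section we derive Proposition~\ref{prop:normal} from three classical results.

\begin{itemize}
\item[(A)] A quasiconformal self-map of $\Hs$ extends by reflection to a quasiconformal self-map of $\R^3\cup\{\infty\}$, see~\cite[Sections 17 and 35]{va}.
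\item[(B)] A quasiconformal self-map $F$ of $\R^3$ is quasisymmetric, see~\cite[Chapter 11]{he}. In particular, if $F(0)=0$, then the oscillation of $\log|F|$ on the spheres centred at $0$ is uniformly bounded.
\item[(C)] If a quasiconformal map $f$ between domains in $\R^3$ extends homeomorphically to open smooth pieces of their boundaries, then the induced map of surfaces is quasiconformal, with dilatation at most $\min\{K_I(f),K_O(f)\}$, see~\cite[Section 4]{gv} and~\cite{ge}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
Choose a sense-preserving bi-Lipschitz homeomorphism $\psi:\overline{S_+}\to\overline G$ and set $\Psi(\omega,t)=(\psi(\omega),t)$. Then $F=f\circ\Psi\circ E^{-1}$ is a quasiconformal self-map of $\Hs$, which we extend by (A). After composing $f$ with a M\"obius transformation of $\Hs$, we may assume that $F$ is sense-preserving and fixes $0$ and $\infty$. The formula
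\[
 g=\Psi\circ E^{-1}\circ F^{-1}\circ E
\]
gives the homeomorphic extension of $g$.

It also shows that $z(\omega,t)=\log|F^{-1}(e^t\omega)|$. Thus (i) follows from (B), applied to $F$ and to $F^{-1}$. The restriction of $F^{-1}$ to the plane $\partial\Hs$ is a sense-preserving homeomorphism fixing $0$, and this implies (ii).

To prove (iii), let $P$ be the length of $\partial G$. The ring $\partial S_+\times(0,T)$ has conformal modulus $T/(2\pi)$. For large $T$, property (i) shows that its image is an essential ring in a piece of height $H(T)+2C$ of the flat cylinder $\partial G\times\R$. By (C) and the monotonicity of the modulus,
\[
 \frac{T}{2\pi K}\le\frac{H(T)+2C}{P}.
\]
Since $P^2\ge4\pi|G|$, assertion (iii) follows.
\end{proof}

\section*{Appendix A}

Here we verify~\eqref{e:numbers}. Recall that $K=1.35$. All displayed values with seven decimals have an error below $10^{-7}$. We have
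\[
 \cos\theta_1=\frac{K-\sqrt{2-K^2}}{2}\approx0.4643463,\qquad
 \sin\theta_1\approx0.8856537,\qquad x_1:=\cot\theta_1\approx0.5242977 .
\]
The last inequality in~\eqref{e:numbers} follows from
\[
 \frac{1-\cos\theta_1}{K}-\frac{\sin^2\theta_1}{2}
 =(1-\cos\theta_1)\Big(\frac1K-\frac{1+\cos\theta_1}{2}\Big)\approx0.0045893 .
\]
For the other two, we use the variable $x=\cot\theta\in[0,x_1]$ and write
\[
 \sigma=\sin\theta+\cos\theta=\frac{1+x}{\sqrt{1+x^2}},\qquad
 \nu=\Big(\frac{1+x}{1+x_1}\Big)^3,\qquad \nu_0=(1+x_1)^{-3}\approx0.2823518 .
\]

\medskip
\noindent{\bf Claim:} $0\le b\le1.024-\nu$. In particular, $b<3/4$.

\smallskip
\emph{Proof:} The lower bound is immediate from~\eqref{e:b}. Since $\tau=K/\sigma$ and $\sin\theta\,\mathrm d\nu/\mathrm d\theta=-3\nu/\sigma$, the function $d=b-1+\nu$ solves
\[
 d'\sin\theta=-\frac{3(K+1)}{2K}\,d+3(1-\nu)\Big(\frac1\sigma-\frac{47}{54}\Big),\qquad d(\theta_1)=0 .
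\]
As a function of $\vartheta=\pi/2-\theta$, the expression $1/\sigma-47/54$ is convex and decreasing on our interval. It equals $7/54$ at $\vartheta=0$. It is negative at $\vartheta=0.163$, because there $\sigma^2=1+\sin 0.326>1.3202>(54/47)^2$. Therefore
\[
 d\le\frac{3(1-\nu_0)}{\cos0.163}\cdot\frac12\cdot0.163\cdot\frac7{54}<0.024,
\]
and the claim is proven.

\medskip
It remains to estimate $\mathcal E=\mathcal E_1+\mathcal E_2$, where the two summands correspond to the two terms in~\eqref{e:error}. Set $q=(K-\sigma)(\sigma-1)=(K+1)\sigma-K-\sigma^2\ge0$. Since $\sin\theta\,|\mathrm d\theta|=(1+x^2)^{-3/2}|\mathrm dx|$, the claim gives
\[
 \mathcal E_1=K\int_0^{x_1}\frac{bq}{(1+x)^3}\ud x
 \le K\Big(1.024\int_0^{x_1}\frac{q\ud x}{(1+x)^3}-\nu_0\int_0^{x_1}q\ud x\Big).
\]
The integrals which occur here are elementary:
\begin{align*}
 \int_0^{x_1}\frac{\mathrm dx}{(1+x)^3}&=\frac12-\frac1{2(1+x_1)^2}\approx0.2848059,\\
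 \int_0^{x_1}\frac{\sigma\ud x}{(1+x)^3}&=\Big[-\frac1{2\sigma}-\frac1{2\sqrt2}\arsinh\frac{1-x}{1+x}\Big]_0^{x_1}\approx0.3326222,\\
 \int_0^{x_1}\frac{\sigma^2\ud x}{(1+x)^3}&=\frac12\big(\log K+\arctan x_1\big)\approx0.3915005,\\
 \int_0^{x_1}\sigma\ud x&=\arsinh x_1+\sqrt{1+x_1^2}-1\approx0.6319476,\\
 \int_0^{x_1}\sigma^2\ud x&=x_1+\log(1+x_1^2)\approx0.7671562 .
\end{align*}
Hence $\int_0^{x_1}q(1+x)^{-3}\ud x<0.005675$ and $\int_0^{x_1}q\ud x>0.010117$, so that $\mathcal E_1<0.00399$.

For the second summand we use $\mathrm d\nu/\nu=3\,\mathrm dx/(1+x)$ and obtain
\begin{align*}
 \mathcal E_2&=\frac{(K-1)^2}{24}\int_0^{x_1}\frac{b^2\ud x}{(1+x)(1+x^2)}
 \le\frac{(K-1)^2}{72}\int_{\nu_0}^1\frac{(1.024-\nu)^2}{\nu}\ud\nu\\
 &=\frac{0.1225}{72}\Big(1.024^2\log\frac1{\nu_0}-2.048\,(1-\nu_0)+\frac{1-\nu_0^2}{2}\Big)
 <\frac{0.1225}{72}\cdot0.3165<0.00054 .
\end{align*}
Thus $\mathcal E<0.00453$, which completes the proof of~\eqref{e:numbers}.

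\end{document}
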